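# A one-page proof of the Poletsky–Shcherbina theorems on the core of a complex manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poletsky and Shcherbina proved that bounded continuous plurisubharmonic functions separate the points of a complex manifold exactly when its core is empty, and exactly when every point is the logarithmic pole of a negative continuous plurisubharmonic function. They also decomposed the core into 1-pseudoconcave sets on which all bounded continuous plurisubharmonic functions are constant. We prove all of this by one cycle of four implications, using only the maximum of two functions, a cut-off function and the compactness of a sphere. We also answer the three questions that end their preprint.

## 1. Introduction

### The theorems

Let $M$ be a complex manifold of positive dimension. Let $P$ be the set of bounded continuous plurisubharmonic (psh) functions on $M$. The *core* $\mathbf c(M)$ is the closed set of points near which no function of $P$ is smooth and strictly psh. The *class* of a point $p$ is the closed set
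$$
[p]=\{q\in M:\ u(q)=u(p)\text{ for all }u\in P\}.
$$
The classes partition $M$.

Replacing "bounded" by "bounded above" changes neither the core nor the classes, even if the value $-\infty$ is allowed. Indeed, $e^u$ then lies in $P$, has the same level sets as $u$, and is smooth and strictly psh wherever $u$ is.

A closed set $E$ is *pseudoconcave at* $p\in E$ if no smooth strictly psh function $\rho$ defined near $p$ satisfies $\rho\le\rho(p)$ on $E$ near $p$. It is *1-pseudoconcave in the sense of Rothstein* if this holds at each of its points. Non-smooth $\rho$ are covered by Remark 1.

A function $v$ has a *logarithmic pole* at $p$ if $v-\log|z|$ is bounded on a punctured neighbourhood of $p$, where $z$ denotes holomorphic coordinates centred at $p$. This does not depend on the choice of $z$. Continuity of such a $v$ means continuity as a map to $[-\infty,\infty)$.

The main results of [PS] are the following.

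**Theorem I.** *The following are equivalent:*

1. *$P$ separates the points of $M$;*
2. *$\mathbf c(M)=\emptyset$;*
3. *for every $p\in M$ there is a negative continuous psh function on $M$ with a logarithmic pole at $p$.*

**Theorem II.** *The core $\mathbf c(M)$ is a disjoint union of closed sets that are 1-pseudoconcave in the sense of Rothstein and on each of which every function of $P$ is constant.*

### Earlier proofs

Harz, Shcherbina and Tomassini introduced the core, using smooth functions. They proved that it is 1-pseudoconcave [HST1] and obtained the decomposition in dimension two [HST2]. I know of two proofs in arbitrary dimension.

* **Poletsky and Shcherbina [PS]** first study the larger sets
$$
A(p)=\{q:\ u(q)\le u(p)\text{ for all }u\in P\}.
$$
They prove pseudoconcavity of these sets using maximal psh functions with prescribed boundary values, Sard's theorem and a convexifying change of coordinates. They then show that pseudoconcavity is equivalent to a local maximum property, and use an infinite series of psh functions to pass from $A(p)$ to $[p]$.

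* **Slodkowski [S1]** treats general classes of psh functions, and Göğüş, Günyüz and Yazıcı [GGY] adapt his method to $m$-subharmonic functions. (My description of [S1] follows [GGY] and [S2].) One constructs a *minimal function*, strictly psh off the core. Inside a ball, the core is identified with the contact set of this function and the maximal psh function with the same boundary values. Such contact sets have the local maximum property. A convexity argument transfers the property to joint level sets in the core of finitely many functions, and a further result passes to infinite intersections.

The argument closest to ours is Slodkowski's later one for the core of a *compact set* [S2, Theorem 2.1]. As in [S1, Lemma 3.5], he compares $\sum u_j$ with $\sum(u_j+\varepsilon u_j^2)$, two psh functions that agree exactly where all the $u_j$ vanish. He then glues by a regularized maximum on a neighbourhood of an entire class, which is compact in that setting. The classes in Theorem II are in general not compact.

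### What is new

Theorems I and II are not new; the contribution is the proof in Section 2. The idea of comparing $\sum u_j$ with a convex function of the $u_j$ is Slodkowski's. We use it in the form $u+|u|=2\max(u,0)$. Two further steps remove the rest of the machinery.

* **We glue across a small sphere that cuts through the class.** A function $\rho$ violating pseudoconcavity supplies the required inequality where the sphere meets the class. The functions $|u_j|$ supply it on the rest of the sphere. Separation and pseudoconcavity then follow from one formula, whether or not the class is compact.
* **We construct the logarithmic pole first and deduce smoothness from it.** No function has to be regularized.

The proof uses no Dirichlet problem, minimal function, infinite series, Sard's theorem or theory of local maximum sets. It assumes no result about cores, and the pseudoconcavity of the core comes out as a corollary.

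Sections 3 and 4 are not needed for the proof. Section 4 gives an example, new as far as I know, that answers the three open problems in the arXiv version of [PS].

## 2. The proof

Fix $p\in M$ and coordinates $z$ centred at $p$. A *ball* is a set $B=\{|z|<r\}$ relatively compact in the chart. We use two standard facts.

**Gluing.** *Let $g$ be continuous and psh on $M$, let $h$ be continuous and psh near $\overline B$, and suppose $h<g$ on $\partial B$. Then the function equal to $\max(g,h)$ on $B$ and to $g$ elsewhere is continuous and psh.*

Indeed, it equals $g$ near $\partial B$.

**Cut-off.** *Let $\rho$ be smooth and strictly psh on a neighbourhood $U$ of $p$ in the chart, and let $\chi\in C_c^\infty(U)$ equal $1$ on an open set $V\ni p$. Then $\rho+\varepsilon\chi$ and $\rho+\varepsilon\chi\log|z|$ are psh on $U$ for small $\varepsilon>0$.*

This is clear on $V$ and off $\operatorname{supp}\chi$. Near the compact set $\operatorname{supp}\chi\setminus V$, the added terms are smooth and the Levi form of $\rho$ is uniformly positive.

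**Theorem A.** *For each $p\in M$ the following are equivalent:*

* (a) *$p\notin\mathbf c(M)$;*
* (b) *$[p]=\{p\}$;*
* (c) *$[p]$ is not pseudoconcave at $p$;*
* (d) *there is a negative continuous psh function $v$ on $M$ with a logarithmic pole at $p$.*

*Proof.* **(a)⇒(b).** Let $u\in P$ be smooth and strictly psh near $p$, and let $q\ne p$. Take a cut-off function $\chi$ with support so small that $\chi(q)=0$ and $u+\varepsilon\chi\in P$ for some $\varepsilon>0$. Since $\chi$ separates $p$ from $q$, so does $u$ or $u+\varepsilon\chi$.

**(b)⇒(c).** Take $\rho=|z|^2$.

**(c)⇒(d).** There are a ball $B=\{|z|<r\}$ and a smooth strictly psh function $\rho$ near $\overline B$ with $\rho\le\rho(p)=0$ on $[p]\cap\overline B$. Add $\delta(r^2-2|z|^2)$ to $\rho$, with $\delta>0$ so small that $\rho$ stays strictly psh near $\overline B$. Then
$$
\rho(p)>0,\qquad \rho<0\ \text{ on }[p]\cap\partial B. \tag{1}
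$$

For every $q\in\partial B$ there is $u\in P$ with
$$
u(p)=0,\qquad |u(q)|>\rho(q).
$$
If $q\in[p]$, take $u=0$. Otherwise take a large positive multiple of $\varphi-\varphi(p)$, where $\varphi\in P$ separates $p$ from $q$. The inequality persists near $q$. Since $\partial B$ is compact, there are therefore $u_1,\dots,u_m\in P$, all vanishing at $p$, such that
$$
s:=|u_1|+\dots+|u_m|>\rho\quad\text{on }\partial B .
$$

Put $f=u_1+\dots+u_m$. Both $f$ and $f+s=2\sum_j\max(u_j,0)$ belong to $P$. Gluing $g=f+s$ with $h=f+\rho$ shows that
$$
w=\begin{cases} f+\max(s,\rho)&\text{on }B,\\ f+s&\text{on }M\setminus B\end{cases} \tag{2}
$$
belongs to $P$. Since $s(p)=0<\rho(p)$, we have $w=f+\rho$ on a neighbourhood $U\subset B$ of $p$.

Choose $\chi$ and $\varepsilon$ for $\rho$ and $U$ as in the cut-off fact. Then $w+\varepsilon\chi\log|z|$ is continuous, psh and bounded above on $M$. So for a large constant $C$, the function
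$$
v=\varepsilon^{-1}w+\chi\log|z|-C
$$
satisfies (d).

**(d)⇒(a).** Take a ball $B$ so small that $v$ is bounded on $\partial B$, and a constant $C$ with $|z|^2-C<v$ on $\partial B$. Gluing $g=v$ with $h=|z|^2-C$ gives a continuous psh function $u$ on $M$ that is bounded above. It equals $|z|^2-C$ near $p$, because $v$ tends to $-\infty$ at $p$. Thus $e^u\in P$ is smooth and strictly psh near $p$. ∎

**Proof of Theorem I.** Statements 1, 2 and 3 say, respectively, that (b), (a) and (d) hold at every point. ∎

**Proof of Theorem II.** By (a)⇔(b), the core is the union of the classes with more than one point. These classes are closed and disjoint, and every function of $P$ is constant on each of them. If $E$ is such a class and $p\in E$, then $[p]=E\ne\{p\}$. By (b)⇔(c), $E$ is pseudoconcave at $p$. ∎

The core is itself pseudoconcave at each of its points $p$, because it contains $[p]$. This recovers, for $P$, the pseudoconcavity theorem of [HST1].

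The step (a)⇒(b) is a standard argument; see [S2, Proposition 1.4] or [GGY]. The step (d)⇒(a) is as in [PS].

## 3. Remarks

**Remark 1 (non-smooth test functions).** Theorem II remains true if pseudoconcavity is tested with all upper semicontinuous $\rho$ such that $\rho(p)>-\infty$ and $\rho-c|z|^2$ is psh near $p$ for some $c>0$.

Indeed, the normalization (1) is obtained as before. The standard convolutions of $\rho$ are smooth and strictly psh near $\overline B$, and they decrease to $\rho$. Since $[p]\cap\partial B$ is compact, one of them also satisfies (1). The proof continues with that function.

**Remark 2 (smooth cores).** Let $2\le k\le\infty$, and replace $P$ by the set of bounded $C^k$ psh functions. The core is now the set of points at which none of these is strictly psh. It can differ from the continuous core [H]. The same proof gives (a)⇔(b)⇔(c), and hence Slodkowski's smooth version of Theorem II [S1].

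The steps (a)⇒(b)⇒(c) are unchanged. For (c)⇒(a), replace $|t|$ by $\sigma(t)=e^t-1-t$. This function is nonnegative, vanishes at $0$, and tends to $+\infty$ as $t\to\pm\infty$. As before, we find $u_j$ vanishing at $p$ with $s=\sum\sigma(u_j)>\rho$ on $\partial B$. The function $f+s=\sum(e^{u_j}-1)$ is bounded, $C^k$ and psh.

Choose $\eta>0$ smaller than both $\rho(p)$ and $\min_{\partial B}(s-\rho)$. Glue $f+s$ and $f+\rho$ by a regularized maximum, that is, a smooth convex function of $(x,y)$ that is nondecreasing in each variable and equals $\max(x,y)$ when $|x-y|\ge\eta$. The result is a bounded $C^k$ psh function on $M$. Near $p$ it equals $f+\rho$, so it is strictly psh there.

## 4. The three questions of Poletsky and Shcherbina

Section 6 of the arXiv version of [PS] asks the following. In our notation, with $p\in\mathbf c(M)$:

1. Is $A(p)=[p]$?
2. Is $A(p)\subset\mathbf c(M)$?
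3. Is there a nonnegative $u\in P$ with $\{u=0\}=\mathbf c(M)$?

**Proposition.** *There is a domain $M\subset\mathbb C^2$ for which all three answers are negative.*

*Proof.* Fix an irrational $\alpha>0$. The function $\tau(z)=|z_1||z_2|^\alpha$ is continuous and psh on $\mathbb C^2$. Let $\mathbb D^2$ be the unit bidisc, and set
$$
S=\{1/2<\tau<1\},\qquad M=\mathbb D^2\cup S .
$$
The open sets $\mathbb D^2$ and $S$ are connected and they meet, so $M$ is a domain.

Define $\varphi=\max\{\tau,(1+|z|^2)/6\}$ on $\mathbb D^2$ and $\varphi=\tau$ on $S$. The definitions agree on the overlap, where $(1+|z|^2)/6<1/2<\tau$. So $\varphi\in P$. Near the origin $\varphi=(1+|z|^2)/6$, and hence $0\notin\mathbf c(M)$.

Choose $0<r<1$ with $t=r^{1+\alpha}>1/2$, and let $p=(r,r)$. The entire curve $\zeta\mapsto(te^{-\alpha\zeta},e^\zeta)$ lies in the level set $\{\tau=t\}\subset M$. It is dense there, because replacing $\zeta$ by $\zeta+2\pi i$ fixes the second coordinate and rotates the first by an irrational multiple of $2\pi$.

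A bounded subharmonic function on $\mathbb C$ is constant. By continuity, every $u\in P$ is therefore constant on $\{\tau=t\}$. In particular $[p]\ne\{p\}$, so $p\in\mathbf c(M)$ by Theorem A.

This level set contains the torus $\{|z_1|=|z_2|=r\}$. The sub-mean value inequality in $\mathbb D^2$ now gives
$$
u(0)\le u(p)\qquad\text{for all }u\in P .
$$
Thus $0\in A(p)\setminus\mathbf c(M)$, while $[p]\subset\mathbf c(M)$. This answers questions 1 and 2. A nonnegative $u\in P$ that vanishes on the core vanishes at $p$, and hence at the point $0\notin\mathbf c(M)$. This answers question 3. ∎

The questions are posed for arbitrary complex manifolds. This domain is not pseudoconvex, and we make no claim about their restriction to Stein manifolds.
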